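\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}

\title{Exact chromatic numbers of the squares of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Kneser graph $K(n,k)$ joins two $k$-subsets of an $n$-set when they are disjoint. Its square $K^2(n,k)$ joins two vertices when their distance in $K(n,k)$ is one or two. F\"uredi asked for the chromatic number of $K^2(n,k)$, a problem which is nontrivial for $2k+1\le n\le 3k-2$. We solve it on about $38\%$ of this range. Let $\tau=(3+\sqrt5)/2$, and let $\alpha(n,k)$ be the independence number of $K^2(n,k)$. For every $\eps>0$ and all large $k$, we prove that
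\[
\chi(K^2(n,k))=\left\lceil \binom nk\Big/\alpha(n,k)\right\rceil
\quad\text{whenever}\quad (\tau+\eps)k\le n\le 3k-2,
\]
and we compute $\alpha(n,k)$ for all but a bounded number of these $n$. We also show that $\chi(K^2(n,k))$ is within a constant factor of $\binom nk/\alpha(n,k)$ for all but $\eps k$ values of $n$ in the whole range.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. The vertices of the {\em Kneser graph} $K(n,k)$ are the $k$-subsets of $[n]$, and its edges are the disjoint pairs. The {\em square} of a graph is obtained by adding an edge between every two vertices at distance two. We write $K^2(n,k)$ for the square of $K(n,k)$.

Lov\'asz~\cite{L78} determined $\chi(K(n,k))$, and F\"uredi raised the problem of determining $\chi(K^2(n,k))$ (see~\cite{KN}). Distinct vertices $A$ and $B$ are nonadjacent in $K^2(n,k)$ exactly when
\begin{equation}\label{eq:code}
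1\le |A\cap B|\le \lambda,\qquad\text{where }\lambda=3k-n-1 .
\end{equation}
The problem is therefore trivial unless $2k+1\le n\le 3k-2$.

Most earlier work gives bounds for $n=2k+1$, where at least $k+2$ colors are needed. The upper bound $4k+2$ of Kim and Nakprasit~\cite{KN} was lowered to $3k+2$ by Chen, Lih, and Wu~\cite{CLW}, and to $(2+o(1))k$ by Kim and Park~\cite{KP1}. Kim and Park also proved that $\chi(K^2(2k+r,k))=\Theta(k^r)$ for fixed $r$, and in~\cite{KP2} that
\[
\binom{k+2r}{r}\le \chi(K^2(2k+r,k))\le 2\left(\frac94k+\frac{9(r+3)}8\right)^r
\]
for $1\le r\le k-2$. Their colorings are algebraic, like the codes of Graham and Sloane~\cite{GS}. Spectral lower bounds for powers of Kneser graphs appear in~\cite{SV}. A few exact values are known, such as $\chi(K^2(7,3))=6$ and $\chi(K^2(9,4))=11$ \cite{KN,KL}. We know of no infinite family of nontrivial cases in which the exact value had been found.

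In this paper, we find the exact value on a positive proportion of the whole range. Let $\alpha(n,k)$ be the independence number of $K^2(n,k)$, and let $\tau=(3+\sqrt5)/2=2.618\ldots$ be the square of the golden ratio. We show that for every $\eps>0$ and all large $k$,
\begin{equation}\label{eq:main}
\chi(K^2(n,k))=\left\lceil \binom nk\Big/\alpha(n,k)\right\rceil
\quad\text{for all }(\tau+\eps)k\le n\le 3k-2
\end{equation}
(Theorem~\ref{thm:main}). We also give an explicit formula for $\alpha(n,k)$, valid for all but a bounded number of these $n$ (Theorem~\ref{thm:alpha}). For example, $\chi(K^2(n,k))=\lceil\frac13\binom nk\rceil$ when $k$ is large and $2.8k\le n\le 3k-2$.

\medskip

The number $\alpha(n,k)$ is the maximum size of an $(n,k,\{1,\ldots,\lambda\})$-system in the sense of Deza, Erd\H{o}s, and Frankl~\cite{DEF}. For $n\le(\tau-\eps)k$ it is exponential in $k$, and finding it is a case of the problem of the largest constant weight code. The usual covering argument~\cite{L75} gives $\chi(K^2(n,k))\le(1+\ln\alpha(n,k))\binom nk/\alpha(n,k)$, which then loses a factor of order $k$. We show that this factor can be replaced by a constant for all but $\eps k$ values of $n$ (Corollary~\ref{cor:most}). So for most $n$, F\"uredi's problem and the coding problem are equivalent up to a constant factor. Our results do not improve the known bounds for $n=2k+1$, and they do not answer the question of Kim and Park~\cite{KP1} on that case.

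\medskip

We obtain (\ref{eq:main}) from a partition theorem in the spirit of Baranyai's~\cite{B}. Take a bounded family of $k$-sets which are far apart, and suppose that some transposition of $[n]$ moves exactly one of its members. Then all the $k$-subsets of $[n]$ can be partitioned into copies of the family and one partial copy (Theorem~\ref{thm:tiling}). An approximate partition follows from Pippenger's matching theorem, so the work lies in making it exact. For this we use the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, the distributive form of it due to Montgomery~\cite{M}, the idea of regularity boosting from~\cite{GKLO}, and a theorem of Ehard, Glock, and Joos~\cite{EGJ}. The upper bound on $\alpha(n,k)$ is Johnson's~\cite{J} (see also~\cite{AVZ}). Our construction attaining it uses the integral relaxation familiar from design theory~\cite{GJ}.

\section{Independent sets of $K^2(n,k)$}\label{sec:alpha}

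A {\em code} is a family of $k$-subsets of $[n]$ in which every two members satisfy (\ref{eq:code}), that is, an independent set of $K^2(n,k)$. Given a family $\C=\{A_1,\ldots,A_m\}$, the {\em type} of a point $p\in[n]$ is $\{i:p\in A_i\}$, and the {\em degree} $d_p$ is the size of its type. We call $\C$ {\em loose} if it has two points of types $S$ and $S\cup\{i\}$ with $i\notin S$. The transposition of these two points moves $A_i$ and fixes all other members.

For a positive integer $m$, write $mk=an+b$ with $0\le b<n$, and put
\[
P(m)=\binom a2n+ab .
\]
This is the least value of $\sum_p\binom{d_p}2$ over nonnegative integers $d_1,\ldots,d_n$ with sum $mk$. We will use the inequality
\begin{equation}\label{eq:johnson}
P(m)\le\binom m2\lambda .
\end{equation}

\begin{lemma}[Johnson~\cite{J}]\label{lem:johnson}
If there are $m$ $k$-subsets of $[n]$ with pairwise intersections of size at most $\lambda$, then (\ref{eq:johnson}) holds. If (\ref{eq:johnson}) holds and $(\tau+\eps)k\le n\le3k-2$, then $m\le2/\eps$.
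\end{lemma}

\begin{proof}
The first statement follows from $\sum_{i<j}|A_i\cap A_j|=\sum_p\binom{d_p}2$. By convexity, $2P(m)\ge m^2k^2/n-mk$. So (\ref{eq:johnson}) gives $m(k^2-\lambda n)\le n(k-\lambda)\le3k^2$. Finally, $k^2-\lambda n\ge(n-\tau k)(n-k/\tau)\ge2\eps k^2$.
\end{proof}

Let $\cS$ be a family of subsets of $[m]$. The {\em profile} of $x\in\mathbb{R}^{\cS}$ is the vector $\pi(x)$ with coordinates
\[
y_0=\sum_Sx_S,\qquad y_i=\sum_{S\ni i}x_S,\qquad y_{ij}=\sum_{S\supseteq\{i,j\}}x_S\qquad(i,j\in[m],\ i\ne j),
\]
where pairs are unordered. If $x_S$ is the number of points of type $S$, then the profile lists the number of points, the sizes of the members, and the sizes of their intersections.

\begin{lemma}\label{lem:round}
For all $m$ and $L$ there is $K$ with the following property. Suppose that $y\in\pi(\mathbb{Z}^{\cS})$, and that $\|y-\pi(x)\|_\infty\le L$ for some $x\in\mathbb{R}^{\cS}$ whose coordinates are all at least $K$. Then $y$ is the profile of an integer vector whose coordinates are all at least $2$.
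\end{lemma}

\begin{proof}
The vector $y-\pi(\lfloor x\rfloor)$ lies in $\pi(\mathbb{Z}^{\cS})$ and is bounded in terms of $m$ and $L$. There are finitely many such vectors, so it equals $\pi(z)$ for an integer vector $z$ bounded in terms of $m$ and $L$. Take $\lfloor x\rfloor+z$.
\end{proof}

\begin{lemma}\label{lem:balanced}
For every $m$ there is a positive integer $K$ with the following property. Suppose that $mk=an'+b$, where $1\le a\le m-2$ and $K\le b\le n'-K$. Put $\mu=\bigl(\binom a2n'+ab\bigr)/\binom m2$. Then there is a loose family of $m$ $k$-subsets of $[n']$ in which every pairwise intersection has size $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$.
\end{lemma}

\begin{proof}
Let $\cS$ consist of the subsets of $[m]$ of size $a$ or $a+1$. Every $y\in\pi(\mathbb{Z}^{\cS})$ satisfies
\begin{equation}\label{eq:lattice}
\sum_{i<j}y_{ij}-a\sum_{i=1}^my_i+\binom{a+1}2y_0=0 .
\end{equation}
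We show that every integer solution of (\ref{eq:lattice}) lies in $\pi(\mathbb{Z}^{\cS})$. Let $e_i$ and $e_{ij}$ denote unit vectors. For $|S|=a$ and $i\notin S$, comparing the types $S\cup\{i\}$ and $S$ shows that the lattice contains $e_i+\sum_{j\in S}e_{ij}$. Since $1\le a\le m-2$, differences of these vectors give $e_{ij}-e_{il}$ for all distinct $i,j,l$. Given an integer solution of (\ref{eq:lattice}), subtract lattice vectors to make $y_0=0$, and then to make all $y_i=0$. What remains has $\sum y_{ij}=0$, so it is an integer combination of the vectors $e_{ij}-e_{il}$.

Now let $y_0=n'$ and $y_i=k$, and choose $y_{ij}\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with sum $\binom m2\mu$. This vector satisfies (\ref{eq:lattice}). It is within $1$ of the profile of the vector $x$ with $x_S=(n'-b)/\binom ma$ for $|S|=a$ and $x_S=b/\binom m{a+1}$ for $|S|=a+1$. If $K$ is large, Lemma~\ref{lem:round} gives a family with profile $y$ in which every type in $\cS$ occurs. Such a family is loose.
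\end{proof}

Let $F_1=F_2=1,F_3=2,\ldots$ be the Fibonacci numbers, and put
\[
\Phi=\{F_{2i+2}/F_{2i}:i\ge2\}=\{8/3,\ 21/8,\ 55/21,\ \ldots\}.
\]
These ratios decrease to $\tau$.

\begin{theorem}\label{thm:alpha}
For every $\eps>0$ there is $C$ such that the following hold when $k$ is large and $(\tau+\eps)k\le n\le3k-2$.
\begin{itemize}
\item[(i)] We have $3\le\alpha(n,k)\le2/\eps$, and there is a loose code of size $\alpha(n,k)$.
\item[(ii)] Unless $|n-\rho k|\le C$ for some $\rho\in\Phi$, the number $\alpha(n,k)$ is the largest $m$ satisfying (\ref{eq:johnson}).
\item[(iii)] Every family of $k$-subsets of $[n]$ with pairwise intersections of size at most $\lambda$ has at most $\alpha(n,k)$ members.
\end{itemize}
\end{theorem}

\begin{proof}
There is a loose code of size $3$. Indeed, take three $k$-sets with no common point, every two of which share $\lambda$ points. Since $2\lambda<k$ and $3k-3\lambda<n$, such sets exist, and the types $\{1\}$ and $\emptyset$ both occur.

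Now let $m\ge4$ satisfy (\ref{eq:johnson}). Then $m\le2/\eps$, and the implied constants below depend only on $\eps$. By Lemma~\ref{lem:johnson}, all three parts follow once we show that one of two alternatives holds. Either there is a loose code of size $m$, or else $n$ is within $O(1)$ of $\rho k$ for some $\rho\in\Phi$ and there is no family of $m$ $k$-sets with intersections of size at most $\lambda$.

Note that $P(m)\ge mk-n\ge k$, so $\lambda\ge k/\binom m2$. Write $mk=an+b$ with $0\le b<n$; then $1\le a\le m-2$. Let $K$ be as in Lemma~\ref{lem:balanced}, and put $s=\binom m2\lambda-P(m)\ge0$.

\medskip
\noindent\textbf{Case 1.} $K\le b\le n-K$.

\noindent Apply Lemma~\ref{lem:balanced} with $n'=n$. Since $1\le\mu\le\lambda$, we get a loose code.

\medskip
In the remaining cases, $mk=cn+b^*$ for integers $c$ and $b^*$ with $|b^*|<K$. Here $1\le c\le m-2$ and $P(m)=\binom c2n+O(1)$. Put $n'=n-2K$ and $b'=b^*+2cK$, so that $mk=cn'+b'$ and $K\le b'\le n'-K$. Then $\binom c2n'+cb'\le P(m)+K'$ for some $K'=O(1)$.

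\medskip
\noindent\textbf{Case 2.} $|b^*|<K$ and $s\ge K'$.

\noindent Apply Lemma~\ref{lem:balanced} on $n'$ points. Again $1\le\mu\le\lambda$, so we get a loose code.

\medskip
\noindent\textbf{Case 3.} $|b^*|<K$ and $s<K'$.

\noindent Substituting $n=(mk-b^*)/c$ gives $s=\zeta k+O(1)$, where
\[
\zeta=\binom m2\left(3-\frac mc\right)-\binom c2\frac mc .
\]
Since $c\zeta$ is an integer and $k$ is large, $\zeta=0$. If $b^*=0$, then $s=\zeta k-\binom m2<0$, which is impossible. So $b^*\ne0$.

\begin{claim}
The ratio $m/c$ belongs to $\Phi$.
\end{claim}

\begin{proof}
The equation $\zeta=0$ says that $m^2-3mc+c^2=m-2c$. Write $m=tf$ and $c=tg$ with $f,g$ coprime. Then $t(f^2-3fg+g^2)=f-2g>0$. The number $f^2-3fg+g^2$ is congruent to $-g^2$ modulo $f-2g$, so it is coprime to $f-2g$. Hence $f^2-3fg+g^2=1$ and $t=f-2g$. Since $f(3g-f)=g^2-1$, the map $(f,g)\mapsto(g,3g-f)$ takes a solution with $f>g\ge1$ to a smaller one, and the descent ends at $(1,0)$. Thus $(f,g)=(F_{2i+2},F_{2i})$ for some $i\ge1$. The value $i=1$ would give $m=3$.
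\end{proof}

So $n$ is within $K$ of $\rho k$ for $\rho=m/c\in\Phi$. Suppose that $\{A_1,\ldots,A_m\}$ is a family of $k$-sets with intersections of size at most $\lambda$. It remains to turn it into a loose code.

The sum of the intersection sizes lies between $P(m)$ and $P(m)+s=\binom m2\lambda$. So every intersection has size at least $\lambda-s$, and
\[
\sum_p(d_p-c)^2=2\sum_p\binom{d_p}2+(1-2c)mk+c^2n=O(1).
\]
Thus all but $O(1)$ points have degree $c$. Let $\cS$ consist of the $c$-subsets of $[m]$. The profile of the points of degree $c$ is within $O(1)$ of the profile of the constant vector $n/\binom mc$. By Lemma~\ref{lem:round}, we can reassign the types of these points so that every type in $\cS$ occurs at least twice, without changing the size of any member or any pairwise intersection.

Since $b^*\ne0$, some point $p$ has a type $T$ with $|T|\ne c$. If $|T|>c$, choose a $c$-set $S\subset T$, an index $i\in T\setminus S$, and a point $q$ of type $S$, and replace $p$ by $q$ in $A_i$. If $|T|<c$, choose a $c$-set $S\supset T$, an index $i\in S\setminus T$, and a point $q$ of type $S$, and replace $q$ by $p$ in $A_i$. In both cases no intersection grows, and each keeps at least $\lambda-s-1\ge1$ points. The type of $q$ now differs from $S$ in one index, and another point still has type $S$. So the new family is a loose code.
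\end{proof}

\section{Coloring of $K^2(n,k)$ for $n\ge(\tau+\eps)k$}\label{sec:exact}

Let $V$ be the set of $k$-subsets of $[n]$, and let $N=|V|$. From now on we denote members of $V$ by small letters and call them vertices. The {\em Johnson graph} $J$ on $V$ joins two vertices that share $k-1$ points. Distances and geodesics refer to $J$, so the distance between $u$ and $v$ is $k-|u\cap v|$. A {\em copy} of a family is its image under a permutation of $[n]$.

We need two known results. The {\em codegree} of two distinct vertices of a hypergraph is the number of edges containing both. For a function $\omega$ on edges and a set $M$ of edges, $\omega(M)$ is the sum of $\omega$ over $M$.

\begin{theorem}[Ehard, Glock, and Joos {\cite[Theorem 1.2]{EGJ}}]\label{thm:EGJ}
Let $m\ge2$, $0<\delta<1$, and $\xi=\delta/(50m^2)$, and let $\Delta$ be sufficiently large. Consider an $m$-uniform hypergraph with edge set $E$, all degrees at most $\Delta$, all codegrees at most $\Delta^{1-\delta}$, and $|E|\le\exp(\Delta^{\xi^2})$. Let $\mathcal W$ be a set of at most $\exp(\Delta^{\xi^2})$ functions $\omega:E\to\mathbb{R}_{\ge0}$, each with $\omega(E)\ge\Delta^{1+\delta}\max_e\omega(e)$. Then there is a matching $M$ with $\omega(M)=(1\pm\Delta^{-\xi})\,\omega(E)/\Delta$ for all $\omega\in\mathcal W$.
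\end{theorem}

\begin{lemma}[Montgomery~\cite{M}]\label{lem:template}
For every sufficiently large $h$ there is a bipartite graph of maximum degree at most $100$, with classes $Z$ and $Y_0\cup Y_1$, where $|Z|=3h$ and $|Y_0|=|Y_1|=2h$, such that for every $Y'\subseteq Y_1$ of size $h$ there is a perfect matching between $Z$ and $Y_0\cup Y'$.
\end{lemma}

For the next three lemmas, fix $m\ge3$, let $k$ be large in terms of $m$, and let $2.5k\le n\le3k$. Let $\C$ be a loose family of $m$ vertices, every two of which share at most $k/2$ points. Let $H$ be the $m$-uniform hypergraph on $V$ whose edges are the copies of $\C$. The symmetric group $S_n$ is transitive on the vertices and on the edges of $H$. Let $D$ be the common degree.

The stabilizer of a vertex $u$ is transitive on the vertices at distance $j$ from $u$, and for $1\le j\le k$ their number is
\begin{equation}\label{eq:sphere}
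\binom kj\binom{n-k}j\ge2^{\min\{j,k/2\}} .
\end{equation}
For $u\ne v$, let $\kappa(u,v)$ be their codegree divided by $D$, and put $\kappa(u,u)=0$. For any function $f$ on $V\times V$, we write $f(u,B)=\sum_{v\in B}f(u,v)$. Two vertices in a common edge are at distance at least $k/2$. So (\ref{eq:sphere}) gives
\begin{equation}\label{eq:kappa}
\kappa(u,V)=m-1,\qquad\kappa(u,v)\le(m-1)2^{-k/2},\qquad 2^{k/2}/m\le D\le8^{mk}.
\end{equation}

A {\em switch} for an edge $uv$ of $J$ is a set $F$ of $m-1$ vertices such that $F\cup\{u\}$ and $F\cup\{v\}$ are both edges of $H$. Since $\C$ is loose and $S_n$ is transitive on the edges of $J$, every edge of $J$ has a switch. The stabilizer of both $u$ and $v$ has index $k(n-k)$ in the stabilizer of $u$. So by (\ref{eq:sphere}), the orbit under it of a vertex in a switch has size at least $2^{k/2}/n^2$. It follows that
\begin{equation}\label{eq:switch}
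\Pr[x\in F]\le mn^22^{-k/2}
\end{equation}
for every vertex $x$, when $F$ is a uniformly random switch for $uv$.

Define a random {\em branch} at a vertex $u$ as follows. Choose a random edge of $H$ containing $u$, and list its other vertices in random order as $x_{u,1},\ldots,x_{u,m-1}$. Choose random vertices $z_1,\ldots,z_{m-1}$, called the {\em hubs}. For each $i$, choose a random geodesic $Q_{u,i}$ from $x_{u,i}$ to $z_i$, and a random switch for each edge of $Q_{u,i}$. Each choice is uniform given the earlier ones. Let $\gamma(u,v)$ be the expected number of these geodesics and switches that contain $v$.

The function $\gamma$ is invariant under $S_n$, so it depends only on distance and is symmetric. It satisfies
\begin{equation}\label{eq:gamma}
\gamma(u,V)\le m^2k,\qquad\kappa(u,v)\le\gamma(u,v)\le m^2k2^{-k/2}.
\end{equation}
For the last inequality, let $\gamma'(x,v)$ be the same expectation for one geodesic from $x$ and its switches. Then $\gamma'$ is symmetric and $\gamma'(x,V)\le mk+1$. Hence
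$\gamma(u,v)=\sum_x\kappa(u,x)\gamma'(x,v)\le(m-1)2^{-k/2}(mk+1)$.

Call $B\subseteq V$ {\em $\theta$-sparse} if $\gamma(v,B)\le\theta$ for every $v\in V$. A {\em selector} for $U\subseteq V$ is a set $W\subseteq V\setminus U$ such that, for every $u\in U$, the set $W\cup\{u\}$ is a disjoint union of edges of $H$.

\begin{lemma}\label{lem:selector}
Let $Y$ be $k^{-1}$-sparse, and let $U\subseteq Y$ with $1\le|U|\le100$. There is a random selector $W$ for $U$ such that $W\cap Y=\emptyset$, $|W|\le k^2$, and $\Pr[v\in W]\le2\gamma(v,U)$ for every $v$.
\end{lemma}

\begin{proof}
Choose a branch at each $u\in U$, using the same hubs for all $u$ and making the other choices independently. Let $G_i$ be the union of the geodesics $Q_{u,i}$ over $u\in U$. It is connected, because they all end at $z_i$. Call the outcome {\em good} if the sets $V(G_1),\ldots,V(G_{m-1})$, all the chosen switches, and $Y$ are pairwise disjoint.

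We show that the outcome is good with probability $1-o(1)$. Some geodesic or switch meets $Y$ with probability at most $\sum_{u\in U}\gamma(u,Y)\le100/k$. There are $O(k)$ chosen vertices in all. So by (\ref{eq:switch}), with probability $1-o(1)$ no switch meets another switch or a geodesic.

It remains to consider $Q_{u,i}$ and $Q_{u',i'}$ with $i\ne i'$. If $u\ne u'$, they are independent, and by (\ref{eq:gamma}) they meet with probability $o(1)$. If $u=u'$, condition on their starting vertices, which are at distance at least $k/2$. The two geodesics are then independent, and a common vertex must be at distance at least $k/4$ from one of the starting vertices. By symmetry and (\ref{eq:sphere}), a random geodesic from $x$ contains a given vertex at distance at least $k/4$ from $x$ with probability at most $2^{-k/4}$. So the two geodesics meet with probability at most $2(k+1)2^{-k/4}$.

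Condition on a good outcome, which at most doubles every probability. Take a spanning tree of each $G_i$. Let $W$ consist of the vertices of these trees, together with one chosen switch for each tree edge. Given $u\in U$, take the edge $\{u,x_{u,1},\ldots,x_{u,m-1}\}$ of $H$, and root the $i$th tree at $x_{u,i}$. For each non-root vertex $v$, take the edge $F\cup\{v\}$, where $F$ is the switch for the tree edge from $v$ to its parent. These edges partition $W\cup\{u\}$.
\end{proof}

Put $\sigma=2^{-k/3}$. The next lemma lets us make many random choices disjointly.

\begin{lemma}\label{lem:greedy}
Let $k^{-20}\le\theta\le k^{-3}$. Let $X_1,\ldots,X_t$, with $t\le N$, be random subsets of $V$ of size at most $k^2$. Suppose that $\Pr[v\in X_i]\le\sigma$ for all $v$ and $i$, and that $\sum_i\Pr[v\in X_i]\le\theta$ for all $v$. Then we can choose one possible value of each $X_i$ so that the chosen sets are pairwise disjoint and their union is $k^2\theta$-sparse.
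\end{lemma}

\begin{proof}
Define measures on $V$ by $\nu_i(v)=\Pr[v\in X_i]$. Choose the sets in order, and let $B$ be the union of those chosen so far. At step $i$, stop if $\nu_i(B)>1/2$. Otherwise sample $X_i$ conditioned on $X_i\cap B=\emptyset$. Whatever the history, $v$ is added at step $i$ with probability at most $2\nu_i(v)$.

Let $\nu$ be one of the at most $2N$ measures $\nu_i$ and $\gamma(v,\cdot)$. Its total mass is at most $w$, where $w=k^2$ in the first case and $w=m^2k$ in the second. Each step increases $\nu(B)$ by at most $k^2\sigma$, and the conditional expectations of the increments sum to at most $2\theta w$. Using $e^x\le1+(e-1)x$ on $[0,1]$, we obtain for the final set $B$ that
\[
\mathbb{E}\exp\left(\frac{\nu(B)}{k^2\sigma}\right)\le\exp\left(\frac{2(e-1)\theta w}{k^2\sigma}\right).
\]
Thus $\Pr[\nu(B)>4\theta w]\le\exp(-\theta/(2k^2\sigma))=o(1/N)$. So with positive probability $\nu(B)\le4\theta w$ for all these measures. In that event the process did not stop, since $4\theta k^2<1/2$, and $\gamma(v,B)\le4m^2k\theta\le k^2\theta$ for every $v$.
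\end{proof}

The switches also allow us to restore regularity after a sparse set has been deleted.

\begin{lemma}\label{lem:nibble}
There is $c=c(m)>0$ with the following property. If $B$ is $k^{-5}$-sparse, then $H-B$ has a matching such that the set $L$ of uncovered vertices of $V\setminus B$ satisfies $\kappa(v,L)\le2^{-ck}$ for every $v\in V$.
\end{lemma}

\begin{proof}
For a real function $w$ on edges, put $\partial w(v)=\sum_{e\ni v}w(e)$.

\begin{claim}\label{claim:correct}
There are functions $w_v$ on $E(H)$, for $v\in V$, such that $\partial w_v=\mathbf 1_v$ and $\sum_v|w_v(e)|\le2mk/D$ for every edge $e$.
\end{claim}

\begin{proof}
If $F$ is a switch for $xy$, then the weights $1$ on $F\cup\{x\}$ and $-1$ on $F\cup\{y\}$ give $\partial w=\mathbf 1_x-\mathbf 1_y$. Summing along a geodesic, we see that $\mathbf 1_v-\mathbf 1_x=\partial w$ for some $w$ with $\|w\|_1\le2k$, for any two vertices $v$ and $x$. Fix $v$ and an edge $e\ni v$. Since
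\[
m\mathbf 1_v=\sum_{x\in e}\mathbf 1_x+\sum_{x\in e\setminus\{v\}}(\mathbf 1_v-\mathbf 1_x),
\]
there is $w_v$ with $\partial w_v=\mathbf 1_v$ and $\|w_v\|_1\le2k$. Average it over the stabilizer of $v$, and define the other functions $w_u$ as its images under $S_n$. By edge-transitivity, $\sum_u|w_u(e)|$ does not depend on $e$. As $H$ has $ND/m$ edges, this sum is at most $2mk/D$.
\end{proof}

Let $V'=V\setminus B$ and $H'=H-B$. By (\ref{eq:gamma}), each vertex of $V'$ lies in at most $Dk^{-5}$ edges that meet $B$. For $f:V'\to\mathbb{R}$, let $Tf$ be the restriction of $\sum_{v\in V'}f(v)w_v$ to $E(H')$. Claim~\ref{claim:correct} gives
\[
\|Tf\|_\infty\le\frac{2mk}D\|f\|_\infty,\qquad
\|\partial Tf-f\|_\infty\le Dk^{-5}\cdot\frac{2mk}D\|f\|_\infty\le\frac12\|f\|_\infty .
\]
So the operator $\partial T$ on $\mathbb{R}^{V'}$ has an inverse of norm at most $2$. Take $f(v)=D-\deg_{H'}(v)$ and $w=T(\partial T)^{-1}f$. Then $\partial w=f$ and $\|w\|_\infty\le4mk^{-4}\le1$.

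Keep each edge $e$ of $H'$ independently with probability $(1+w(e))/2$. Every vertex of $V'$ has expected degree exactly $D/2$. By Chernoff's bound and (\ref{eq:kappa}), some outcome $H''$ has all degrees within $D^{2/3}$ of $D/2$.

We apply Theorem~\ref{thm:EGJ} to $H''$ with $\Delta=D/2+D^{2/3}$, $\delta=1/(12m)$, and the functions $\omega_v(e)=\kappa(v,e)$ for $v\in V$. By (\ref{eq:kappa}), $\Delta$ is exponential in $k$ and $\Delta^\delta\le2^{k/4}$. So the conditions on codegrees and on the numbers of edges and functions hold. Also $\max_e\omega_v(e)\le m^22^{-k/2}$, while
\[
\omega_v(E(H''))\ge(D/2-D^{2/3})\,\kappa(v,V')\ge\Delta/2 .
\]
So the condition on $\omega_v$ holds too. The resulting matching $M$ satisfies
\[
\kappa(v,V'\setminus L)=\omega_v(M)\ge(1-\Delta^{-\xi})\,\frac{D/2-D^{2/3}}{\Delta}\,\kappa(v,V').
\]
Hence $\kappa(v,L)\le m(\Delta^{-\xi}+4D^{-1/3})\le2^{-ck}$ for a suitable $c$.
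\end{proof}

We are ready for the partition theorem.

\begin{theorem}\label{thm:tiling}
Fix $m\ge3$, let $k$ be sufficiently large, and let $2.5k\le n\le3k$. Let $\C$ be a loose family of $m$ $k$-subsets of $[n]$, every two of which share at most $k/2$ points. Then the $k$-subsets of $[n]$ can be partitioned into $\lfloor\binom nk/m\rfloor$ copies of $\C$ and one subfamily, possibly empty, of a copy of $\C$.
\end{theorem}

\begin{proof}
Put $\eta=k^{-12}$. We first set aside a reservoir.

\begin{claim}\label{claim:reservoir}
There is a $k^{-10}$-sparse set $R$ whose size $h$ is a multiple of $m$ between $\eta N/2$ and $2\eta N$, such that every vertex $u$ lies in at least $\frac12\eta^{m-1}D$ edges $e$ with $e\setminus\{u\}\subseteq R$.
\end{claim}

\begin{proof}
Include each vertex in $R$ independently with probability $\eta$. For a fixed $u$, the number of edges in question has mean $\eta^{m-1}D$. Changing the decision for $v$ changes it by at most $D\kappa(u,v)$, and $\sum_v\kappa(u,v)^2\le m^22^{-k/2}$. By McDiarmid's inequality, it is less than $\frac34\eta^{m-1}D$ with probability at most $\exp(-\eta^{2m-2}2^{k/2}/(8m^2))=o(1/N)$.

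Similarly, $\gamma(u,R)$ has mean at most $m^2k\eta$, and $\sum_v\gamma(u,v)^2\le m^2k\sigma$. So $\gamma(u,R)>k^{-10}$ with probability $o(1/N)$. Also $|R|=(1+o(1))\eta N$ with probability $1-o(1)$. Fix an outcome with all these properties, and delete fewer than $m$ vertices so that $m$ divides $|R|$. This destroys at most $m^22^{-k/2}D$ of the edges counted at any vertex.
\end{proof}

Next we choose $3h/m+1$ disjoint edges of $H$ that avoid $R$. A uniformly random edge avoids $R$ with probability at least $1/2$. Conditioned on this, it contains a given vertex with probability at most $2m/N$. So Lemma~\ref{lem:greedy} applies with $\theta=k^{-11}$, and the union of the chosen edges is $k^{-9}$-sparse.

Let $Y_0$ be the union of $2h/m$ of these edges, and let $Q$ be the union of $h/m$ others. From the last edge take a subset $\C_0$ with $|\C_0|<m$ and $|\C_0|\equiv N\pmod m$. The set $Y=R\cup Q\cup Y_0\cup\C_0$ is $2k^{-9}$-sparse. We will partition $V\setminus\C_0$ into edges of $H$.

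Take the bipartite graph of Lemma~\ref{lem:template} with this $Y_0$ and with $Y_1=R\cup Q$. For $z\in Z$, let $U_z$ be the neighborhood of $z$, and let $W_z$ be the random selector for $U_z$ given by Lemma~\ref{lem:selector}. For every vertex $v$,
\[
\Pr[v\in W_z]\le2\gamma(v,U_z)\le\sigma,\qquad
\sum_{z\in Z}\Pr[v\in W_z]\le200\gamma(v,Y)\le k^{-8}.
\]
By Lemma~\ref{lem:greedy}, we can fix pairwise disjoint selectors $W_z$, all avoiding $Y$, whose union $A$ is $k^{-6}$-sparse.

The set $B=Y\cup A$ is $k^{-5}$-sparse. Let $M_1$ be the matching of $H-B$ given by Lemma~\ref{lem:nibble}, and let $L$ be the set of vertices of $V\setminus B$ that it misses. For each $u\in L$, choose a uniformly random edge $e\ni u$ with $e\setminus\{u\}\subseteq R$, and put $X_u=e\setminus\{u\}$. By Claim~\ref{claim:reservoir},
\[
\Pr[v\in X_u]\le2\eta^{1-m}\kappa(u,v)\le\sigma,\qquad
\sum_{u\in L}\Pr[v\in X_u]\le2\eta^{1-m}2^{-ck}\le k^{-3}.
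\]
So Lemma~\ref{lem:greedy} gives a matching $M_2$ which covers $L$ and otherwise uses only vertices of $R$. Let $R'$ be the unused part of $R$.

The vertices of $V\setminus\C_0$ that remain uncovered are those of $A\cup Y_0\cup Q\cup R'$, and their number is a multiple of $m$. Each of the $3h$ selectors has size $-1$ modulo $m$, and $m$ divides $h$. Hence $m$ divides $|A|$, $|Y_0|$, and $|Q|$, and therefore also $|R'|$. Since $|R'|\le h$, we may let $M_3$ consist of $|R'|/m$ of the edges that form $Q$. The set $Y'$ of vertices of $R\cup Q$ still uncovered then has size exactly $h$.

By Lemma~\ref{lem:template}, there is a bijection $z\mapsto u_z$ from $Z$ to $Y_0\cup Y'$ with $u_z\in U_z$. Each set $W_z\cup\{u_z\}$ is a disjoint union of edges of $H$. These edges, together with $M_1$, $M_2$, and $M_3$, partition $V\setminus\C_0$.
\end{proof}

Our main result follows.

\begin{theorem}\label{thm:main}
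For every $\eps>0$ there is $k_0$ such that, for all $k\ge k_0$ and all $n$ with $(\tau+\eps)k\le n\le3k-2$,
\[
\chi(K^2(n,k))=\left\lceil\binom nk\Big/\alpha(n,k)\right\rceil .
\]
\end{theorem}

\begin{proof}
No color class has more than $\alpha(n,k)$ vertices, which gives the lower bound. By Theorem~\ref{thm:alpha}(i), there is a loose code $\C$ of size $\alpha(n,k)$, and this size lies between $3$ and $2/\eps$. Two members of $\C$ share at most $\lambda<k/2$ points. The parts of the partition in Theorem~\ref{thm:tiling} are codes, so they form a proper coloring with the required number of colors.
\end{proof}

For $m=4,5,6$, inequality (\ref{eq:johnson}) reads $5n\le14k-6$, $9n\le25k-10$, and $4n\le11k-5$, respectively. So Theorems~\ref{thm:alpha} and~\ref{thm:main} give the following first values.

\begin{corollary}
For all sufficiently large $k$,
\[
\chi(K^2(n,k))=
\begin{cases}
\left\lceil\frac13\binom nk\right\rceil&\text{if }\ \frac{14k-6}5<n\le3k-2,\\[1ex]
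\left\lceil\frac14\binom nk\right\rceil&\text{if }\ \frac{25k-10}9<n\le\frac{14k-6}5,\\[1ex]
\left\lceil\frac15\binom nk\right\rceil&\text{if }\ \frac{11k-5}4<n\le\frac{25k-10}9.
\end{cases}
\]
\end{corollary}

An {\em injective coloring} is one in which vertices with a common neighbor get different colors. The color classes of an injective coloring of $K(n,k)$ are families with intersections of size at most $\lambda$, that is, constant weight codes of minimum Hamming distance at least $2(n-2k+1)$. Theorem~\ref{thm:alpha}(iii) shows that Theorem~\ref{thm:main} is optimal for these colorings too.

\begin{corollary}
In the range of Theorem~\ref{thm:main}, the injective chromatic number of $K(n,k)$ equals $\chi(K^2(n,k))$.
\end{corollary}

\section{Coloring of $K^2(n,k)$ for $2k+1\le n\le3k-2$}\label{sec:all}

In this section the codes may have exponential size, so the method of Section~\ref{sec:exact} does not apply. Instead we take random copies of a code with a little room to spare, and move each member a bounded distance.

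\begin{theorem}\label{thm:slack}
Let $k$ be sufficiently large, and let $2k+1\le n\le3k-2$. Suppose that $\C$ is a nonempty family of $k$-subsets of $[n]$ in which every two members $A,B$ satisfy $7\le|A\cap B|\le\lambda-6$. Then $\chi(K^2(n,k))\le\lceil\binom nk/|\C|\rceil$.
\end{theorem}

\begin{proof}
Take $\lceil N/|\C|\rceil$ independent uniformly random permutations of $[n]$. Apply the last one to a subfamily of $\C$ and the others to $\C$, so that the images have $N$ members in total, counted with multiplicity. Call these members {\em tokens}. We will find a bijection from the tokens to $V$ that moves each token a distance at most $3$. This changes the size of each intersection by at most $6$. So each image becomes a code, and these codes partition $V$.

A ball of radius $2$ in $J$ has $\beta\ge\binom k2^2\ge k^4/5$ vertices. Let $\beta\ell(v)$ be the number of tokens within distance $2$ of $v$, so that $\sum_v\ell(v)=N$. Members of $\C$ are at distance more than $4$, so each image contributes at most one of these tokens. Thus $\beta\ell(v)$ is a sum of independent indicator variables, and its mean is $\beta$. By Chernoff's bound, $|\ell(v)-1|>1/(3k)$ with probability at most $2\exp(-k^2/135)$. Since $N\le8^k$, we can fix an outcome with $|\ell(v)-1|\le1/(3k)$ for all $v$.

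For $S\subseteq V$, let $S^+$ be the set of vertices within distance $1$ of $S$. The graph $J$ has degree $k(n-k)$ and second largest eigenvalue $k(n-k)-n$ (see~\cite{BCN}). So at least $n|S|(N-|S|)/N$ edges leave $S$, and
\begin{equation}\label{eq:expand}
|S^+|\ge\left(1+\frac1{2k}\right)|S|\qquad\text{when }|S|\le N/2 .
\end{equation}

We now check Hall's condition. Let $T$ be a set of tokens, and let $S$ be the set of vertices within distance $2$ of some token in $T$. Then $|T|\le\sum_{v\in S}\ell(v)$, and we need $|T|\le|S^+|$. If $|S|\le N/2$, this follows at once from (\ref{eq:expand}). Otherwise put $U=V\setminus S^+$. Then $|U|\le N/2$ and $U^+\cap S=\emptyset$, so
\[
|T|\le N-\sum_{v\in U^+}\ell(v)\le N-\left(1-\frac1{3k}\right)\left(1+\frac1{2k}\right)|U|\le N-|U|=|S^+| .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:shift}
If $k$ is sufficiently large and $2k+1\le n\le3k-8$, then
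\[
\binom nk\Big/\alpha(n,k)\le\chi(K^2(n,k))\le2^{21}\binom nk\Big/\alpha(n+6,k).
\]
\end{corollary}

\begin{proof}
Take a largest independent set of $K^2(n+6,k)$. Its intersections have size at most $\lambda-6$. Delete six points in turn, each time keeping only the members that avoid the deleted point. By averaging, we can keep at least half of the members each time. Then choose seven distinct points in turn, each time keeping only the members that contain the chosen point. We can keep at least a quarter each time. The result is a family on $n$ points, of size at least $2^{-20}\alpha(n+6,k)$, to which Theorem~\ref{thm:slack} applies.
\end{proof}

\begin{corollary}\label{cor:most}
Let $\eps>0$, and let $k$ be sufficiently large. For all but at most $\eps k$ values of $n$ with $2k+1\le n\le3k-2$,
\[
\binom nk\Big/\alpha(n,k)\le\chi(K^2(n,k))\le2^{78/\eps}\binom nk\Big/\alpha(n,k).
\]
\end{corollary}

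\begin{proof}
For $2k+1\le n\le3k-8$, put $q_n=2^{21}\alpha(n,k)/\alpha(n+6,k)$. By Corollary~\ref{cor:shift}, $q_n\ge1$ and $\chi(K^2(n,k))\le q_n\binom nk/\alpha(n,k)$. The sum of $\log_2q_n$ telescopes, and $1\le\alpha(n,k)\le8^k$. So this sum is at most $21k+18k$. Hence $\log_2q_n>78/\eps$ for at most $\eps k/2$ values of $n$. Only six other values of $n$ remain.
\end{proof}

\section{Remark}

The constant $\tau$ marks a real change in the problem. Two random $k$-subsets of $[n]$ share $k^2/n$ points on average, and for $2k<n\le(\tau-\eps)k$ this is less than $\lambda$ by a multiple of $k$. Two random vertices of $K^2(n,k)$ are then adjacent with exponentially small probability, so $\alpha(n,k)$ is exponential in $k$. We do not know whether the formula of Theorem~\ref{thm:main} remains true there.

For $n=2k+1$, the bounds $k+2$ and $(2+o(1))k$ show that the chromatic number is within a factor $2+o(1)$ of $\binom nk/\alpha(n,k)$. Together with Theorem~\ref{thm:main} and Corollary~\ref{cor:most}, this suggests that no exceptional values of $n$ are needed.

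\begin{question}
Is there an absolute constant $C$ such that $\chi(K^2(n,k))\le C\binom nk/\alpha(n,k)$ whenever $2k+1\le n\le3k-2$?
\end{question}

\end{document}
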